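# Consistent large transverse momentum in TMDs at all orders and all scales

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hadron structure oriented parametrizations of TMD functions impose a perturbative tail and an integral relation to collinear functions. So far they have done so at order $\alpha_s$, at one input scale, and up to perturbative and power corrections. We construct TMD pdfs and ffs that obey Collins-Soper evolution exactly, reproduce a prescribed nonperturbative core exactly, and satisfy the cutoff integral relation exactly at every scale from the input scale upward. The solution is a geometrically convergent series. We then prove that the tail need not be imposed separately. If the collinear input and the evolution kernels are correct through order $\alpha_s^N$, the TMD term matches its fixed order asymptote through that order at every $Q$. The construction covers spin dependent functions, and it applies to analytic Collins-Soper kernels that grow at most logarithmically at large distances. For a running coupling version of the existing hadron structure oriented kernel, we prove convergence whenever $\alpha_s\le0.30$ at the model scale.

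## I. Introduction

Transverse momentum dependent (TMD) parton densities (pdfs) and fragmentation functions (ffs) describe both intrinsic motion in hadrons and perturbative radiation [1,2]. A parametrization that serves both purposes must pass two tests. At $k_T\approx Q$ it must agree with collinear factorization. Its integral,

$$
f^c(x;Q)=\pi\int_0^{Q^2}dk_T^2\,f(x,k_T;\mu=Q,\zeta=Q^2),\tag{1}
$$

must also reproduce the collinear pdf in the cutoff scheme. Conventional parametrizations can fail the first test badly in semi-inclusive deep inelastic scattering (SIDIS) [3].

The hadron structure oriented (HSO) approach [4] builds both conditions into the input. Gonzalez-Hernandez, Rainaldi and Rogers [5] showed that this restores the agreement between the TMD and asymptotic terms in SIDIS, and Ref. [6] applied it to Drell-Yan data. Those constructions are unpolarized and of order $\alpha_s$. They impose Eq. (1) approximately and only at the input scale.

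To see why the other scales are difficult, note that Collins-Soper (CS) evolution is a convolution in transverse momentum. It moves partons across the cutoff in both directions. Requiring Eq. (1) for all $Q$ therefore places a continuum of nonlocal conditions on one input function.

Several earlier results bear on this problem. Ebert, Michel, Stewart and Sun [7] computed the cutoff integral from the small-$b_T$ expansion with controlled power corrections. Del Rio, Prokudin, Scimemi and Vladimirov [8] obtained the scheme conversion through three loops and treated spin dependent moments. Both derive an approximate Eq. (1) from a given TMD. Keller [9] recently proved existence and approximation theorems for momentum space evolution, with a smoothly frozen scale and a boundary condition translated to the cutoff integral order by order.

In the opposite direction, unintegrated densities [10,11] and parton branching [12] start from an exact normalization, but they do not evolve with the CS equation. The closest precursor of our method is due to Ebert and Tackmann [13]. They placed perturbative boundary conditions on cumulative distributions and solved the evolution equations as an iterated series of convolutions. We know of no earlier proof that Eq. (1) can be met exactly, at all scales, together with CS evolution and a prescribed core.

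In this paper we give such a proof. We also show that Eq. (1), once it holds at all scales, implies the correct tail to any order. The two HSO conditions thus reduce to one.

Section II sets up SIDIS and states our assumptions. In Sec. III we construct the TMD functions, and in Sec. IV we derive their large transverse momentum asymptote. Section V gives explicit input at any order, and Sec. VI concludes. The appendices contain the technical estimates.

## II. Semi-inclusive DIS

### A. Structure functions and cutoff moments

We fix a quark flavor and a momentum fraction, and we drop the subscript $T$. Let $\tilde F(b;\mu)$ be a coordinate space TMD function at $\zeta=\mu^2$, with the factor $z^2$ included for ffs. Let $\nu-1$ be its rank in transverse momentum. Thus $\nu=1$ for unpolarized, helicity and transversity functions, $\nu=2$ for the Sivers, Boer-Mulders, worm-gear and Collins functions, and $\nu=3$ for pretzelosity.

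Up to kinematical factors, each leading power structure function is a sum of terms [14]

$$
F^{\rm TMD}(q,Q)=H(Q)\int_0^\infty db\,b^{1+\varrho}J_j(qb)\,\tilde F(b;Q)\tilde D(b;Q),\tag{2}
$$

where $\varrho$ is the sum of the two ranks and $j\ge0$ is an integer.

The cutoff moment $\int_{k<r}d^2k\,(k^2/2M_h^2)^{\nu-1}X(k)$, with $M_h$ the hadron mass, and its inverse are

$$
\mathcal C[\tilde X](r)=\omega_\nu\int_0^\infty\frac{db}{b}(rb)^\nu J_\nu(rb)\tilde X(b),\qquad
\tilde X(b)=\int_0^\infty\frac{d\kappa}{\kappa}\Psi(\kappa b)\,\mathcal C[\tilde X](\kappa).\tag{3}
$$

Here $\omega_\nu=2^{1-\nu}/\Gamma(\nu)$ and $\Psi(u)=u^{2-\nu}J_\nu(u)/\omega_\nu$. Appendix A defines these oscillatory integrals. For every rank, Eq. (1) becomes $\mathcal C[\tilde F(\cdot\,;Q)](Q)=f^c(Q)$.

### B. Evolution

Along $\zeta=\mu^2$ the evolution equations are

$$
\mu\partial_\mu\tilde F=[\tilde K(b;\mu)+\gamma]\tilde F,\qquad \mu\partial_\mu\tilde K=-\gamma_K .\tag{4}
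$$

Given a solution, $(\sqrt\zeta/\mu)^{\tilde K}\tilde F$ solves the full CS and renormalization group equations. With $\mu_0$ the scale of the nonperturbative model, we define

$$
U(b;\mu_1,\mu_2)=\exp\int_{\mu_2}^{\mu_1}\frac{d\mu}{\mu}\tilde K(b;\mu),\qquad
Z(\mu)=\exp\int_{\mu_0}^{\mu}\frac{d\mu'}{\mu'}\gamma .\tag{5}
$$

We work at fixed $n_f\le5$. The functions $\gamma$, $\gamma_K$ and $\beta$ are polynomials in $\alpha_s$, and $\alpha_s$ runs on the asymptotically free branch. It is therefore analytic in $\ln\mu$ in a neighborhood of fixed width around $\mu\ge\mu_0$. Ratios of $\alpha_s$, or of $Z$, at two scales are bounded by a power of $1+|\ln(\mu_1/\mu_2)|$.

We assume that $\tilde K$ is real for $b>0$, analytic for $\operatorname{Re}b>0$, and continuous up to the imaginary axis away from $b=0$. We also assume that there is a function $0\le A(M)\le\bar A$ such that, for $\mu\ge\mu_0$,

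$$
\begin{aligned}
\Big|\operatorname{Re}\tilde K(b;\mu)-\int_\mu^{1/|b|}\frac{dM}{M}A(M)\Big|&\le c &&(\operatorname{Re}b\ge0),\\
|\operatorname{Im}\tilde K(iy;\mu)|&\le\pi a/2 &&(y>0),\\
A(M)\ln(M/\mu_0)&\le h &&(M\ge\mu_0).
\end{aligned}\tag{6}
$$

The constants must satisfy $c<1$, $\bar A<1$ and $c+h<2$. One may think of $A$ as a version of $\gamma_K$ that stays finite in the infrared. Then $a$, $c$ and $\bar A$ are $O(\alpha_s(\mu_0))$, while asymptotic freedom gives $h\approx4C_F/\beta_0$, where $\beta_0=11-2n_f/3$. The class includes kernels that level off at large $b$, as argued for in Refs. [15,16].

Convergence will be controlled by

$$
\eta=a\left[S(c+h)+\frac{h}{4(2-h)(2-c-h)^2}+\frac{S(c)}{(1-\epsilon)^3}\right],\quad
S(y)=\sum_{j\ge1}\frac1{(2j-y)^2},\quad \epsilon=\frac{\bar A}{e}.\tag{7}
$$

We assume $\eta<1$ and verify this for explicit kernels in Sec. V.

### C. Notation for bounds

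Write $\langle u\rangle=\max(u,1/u)$, $\ln_+u=\max(\ln u,0)$ and $\ell=\ln(r/\mu_0)$. Fix $p\in(c,1)$, and fix $\sigma>0$ sufficiently small in terms of $p$ and the constants above. A *weight* is a positive function with $w(r')\le C\langle r'/r\rangle^\sigma w(r)$.

A function $G(r)$ is *$w$-regular* if, for some $C$ and $s\ge1$,

$$
|\partial_\ell^nG|\le C^{n+1}n!^s\,w(r)\qquad\text{for all }n\ge0.\tag{8}
$$

This Gevrey condition holds for functions analytic and $O(w)$ in a strip in $\ell$. It also permits gluing such functions with Gevrey cutoffs.

We write $X=O_*(w)$ if each logarithmic derivative of $X$ is bounded by a constant times $w$. For a function of $b$, the weight is evaluated at $1/b$. We write $X(b,r)\prec w(r)$ if each derivative in $\ln b$ and $\ln r$ is bounded by a constant times $w(r)\langle rb\rangle^p$. The constants $C$ and $s$ may change from line to line.

## III. TMD parton density and fragmentation functions

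### A. The parametrization

Choose $k_0<\mu_0<Q_0$, as close together as desired. Smooth the function $\max(r,\mu_0)$ by convolving it with a narrow, even, nonnegative Gevrey bump. The result $\mu_r$ satisfies

$$
\mu_r=\mu_0\ \ (r\le k_0),\qquad \mu_r=r\ \ (r\ge Q_0),\qquad \mu_r\ge\max(r,\mu_0),\qquad 0\le\frac{d\mu_r}{dr}\le1.\tag{9}
$$

We collect the input into one function,

$$
G(r)=\begin{cases}\text{cutoff moment of the chosen core at scale }\mu_0,&r\le k_0,\\ f^c(r),&r\ge Q_0,\end{cases}\tag{10}
$$

with a regular interpolation in between. Reproducing the core and satisfying Eq. (1) at all scales are then a single condition,

$$
\mathcal C[\tilde F(\cdot\,;\mu_r)](r)=G(r)\qquad\text{for all }r>0.\tag{11}
$$

Our parametrization modifies the inversion formula in Eq. (3) by evolving each shell of radius $\kappa$ from its own scale:

$$
\boxed{\;\tilde F(b;\mu)=Z(\mu)\int_0^\infty\frac{d\kappa}{\kappa}\,\Psi(\kappa b)\,g(\kappa)\,U(b;\mu,\mu_\kappa)\;}\tag{12}
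$$

To define the integral, split $g=\sum_jg_j$ with a translation invariant Gevrey partition of unity in $\ln\kappa$, and sum the contributions. Every term solves Eq. (4), whatever $g$ is. The idea of inverting an operator approximately by reversing the order of its factors comes from the parametrix method for pseudodifferential operators [17].

Let $t=\ln(r/\kappa)$, and let $r_>$ and $r_<$ be the larger and smaller of $r$ and $\kappa$. Define

$$
V(r,\kappa)=-\frac2\pi\Big(\frac r\kappa\Big)^{\nu-1}r\kappa\int_0^\infty dy\,y\,K_\nu(r_>y)I_\nu(r_<y)\operatorname{Im}U(iy;\mu_r,\mu_\kappa),\tag{13}
$$

and let $(Vg)(r)=\int(d\kappa/\kappa)\,V(r,\kappa)g(\kappa)$.

**Result 1.** *Assume Eq. (6) and $\eta<1$, and let $G$ be $w$-regular. Then the series*

$$
g=\sum_{J\ge0}(-V)^J\hat G,\qquad \hat G(r)=G(r)/Z(\mu_r),\tag{14}
$$

*converges geometrically. With this $g$, Eq. (12) converges and satisfies Eqs. (4) and (11) exactly. Moreover,*

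$$
\tilde F(b;\mu_{1/b})=O_*(w),\qquad \tilde F(b;\mu_r)\prec w(r).\tag{15}
$$

The next three subsections give the proof.

### B. Bounds on the evolution factor

Equation (9) implies $|\ln(\mu_r/\mu_\kappa)|\le|t|$ and $|\mu_r-\mu_\kappa|\le|r-\kappa|$. Abbreviate $U=U(b;\mu_r,\mu_\kappa)$, and take $\operatorname{Re}b\ge0$.

For $t>0$, insert the upper bound on $\operatorname{Re}\tilde K$ from Eq. (6) and exchange the order of integration:

$$
\ln|U|\le ct+\int_{\mu_\kappa}^{\max(\mu_\kappa,1/|b|)}\frac{dM}{M}A(M)\ln\frac M{\mu_\kappa}\le ct+h\ln_+\frac1{\kappa|b|}.
$$

For $t<0$, use $-\operatorname{Re}\tilde K\le c+\bar A\ln_+(\mu|b|)\le c+\epsilon\mu|b|$. The two cases give

$$
|U|\le\begin{cases}e^{(c+h)t}\max\{1,(r|b|)^{-h}\},&t>0,\\ e^{c|t|+\epsilon(\kappa-r)|b|},&t<0.\end{cases}\tag{16}
$$

On the imaginary axis, Eq. (6) also gives $|\operatorname{Im}U|\le\frac\pi2a|t||U|$.

### C. The integral equation

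Insert one piece $g_j$ of Eq. (12) into the left side of Eq. (11), and write $U=1+(U-1)$. By Eq. (3), the first term gives $Z(\mu_r)g_j(r)$. In the second we include a regulator $e^{-\delta b}$ and exchange the integrals. Apart from the factor $Z(\mu_r)$, the resulting kernel is

$$
\Big(\frac r\kappa\Big)^{\nu-1}r\kappa\,\operatorname{Re}\int_0^\infty db\,b\,H^{(1)}_\nu(r_>b)J_\nu(r_<b)\,(U-1)\,e^{-\delta b}.\tag{17}
$$

For $r\ne\kappa$, rotate the contour to $\arg b=\pi/4$. The small arc vanishes because $h<2$. The large arc vanishes because $U$ grows at most like a power of $|b|$.

On this ray, Appendix B supplies a majorant that is independent of $\delta$ and integrable in both $b$ and $t$. We may therefore set $\delta=0$, and no contact term arises at $r=\kappa$.

Now rotate further to $b=iy$ and use

$$
H^{(1)}_\nu(ir_>y)J_\nu(ir_<y)=-\frac{2i}\pi K_\nu(r_>y)I_\nu(r_<y).
$$

Equation (17) becomes Eq. (13). Appendix B shows that, for regular $g$, the sum over $j$ converges and commutes with $\mathcal C$. Hence Eq. (11) is equivalent to

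$$
(1+V)g=\hat G.\tag{18}
$$

### D. The solution

Set $\rho=e^{-|t|}$. We use the following standard Bessel function facts [18], valid for $0<\rho<1$:

$$
\int_0^\infty du\,uK_\nu(u)I_\nu(\rho u)=\frac{\rho^\nu}{1-\rho^2},\qquad I_\nu(\rho u)\le\rho^\nu I_\nu(u),\qquad I_\nu K_\nu\le\frac1{2\nu}.
$$

For $t>0$, put $u=ry$ and write $\max(1,u^{-h})=1+(u^{-h}-1)\theta(1-u)$. Equations (13) and (16) give

$$
|V|\le v(t)\equiv a\,t\,e^{(c+h)t}\left[\frac{\rho^2}{1-\rho^2}+\frac{h\rho^2}{4(2-h)}\right].\tag{19}
$$

For $t<0$, put $\kappa'=\kappa-\epsilon(\kappa-r)$. Since $e^uK_\nu(u)$ decreases, $K_\nu(\kappa y)e^{\epsilon(\kappa-r)y}\le K_\nu(\kappa'y)$. The $y$ integral is then at most $(r/\kappa')^\nu/(\kappa'^2-r^2)$. Each of $\kappa'$, $\kappa'-r$ and $\kappa'+r$ is at least $1-\epsilon$ times its value at $\epsilon=0$. For every $\nu\ge1$ we obtain

$$
|V|\le v(t)\equiv\frac{a|t|e^{c|t|}}{(1-\epsilon)^3}\,\frac{\rho^2}{1-\rho^2}.\tag{20}
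$$

Expanding in $\rho^2$ and integrating shows that $\int dt\,v(t)=\eta$.

For small $\sigma$ we therefore have $\eta_\sigma\equiv\int dt\,v(t)e^{2\sigma|t|}<1$. The function $\hat w=w/Z(\mu_r)$ is a weight with exponent $2\sigma$. In the norm $\|g\|=\sup|g|/\hat w$, it follows that $\|V^J\|\le C\eta_\sigma^J$. Thus Eq. (14) converges and solves Eq. (18).

It remains to show that $g$ is regular. Let $V^{(n)}$ have the kernel $\partial_\ell^nV$, differentiated at fixed $t$. Appendix B proves that $\|V^{(n)}\|\le C^{n+1}n!^s$. Translating $\ell$ in Eq. (18) produces a smooth family of invertible operators, so $g$ is smooth, and

$$
(1+V)g^{(n)}=\hat G^{(n)}-\sum_{j=1}^n\binom njV^{(j)}g^{(n-j)}.
$$

The numbers $u_n=\|g^{(n)}\|/n!^s$ then satisfy $u_n\le C^{n+1}+\sum_{j=1}^nC^{j+1}u_{n-j}$. By induction they grow at most geometrically, so $g$ is $\hat w$-regular. Appendix B derives Eq. (15) from this, which completes the proof. ∎

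For $r\ge Q_0$, Eq. (11) is the integral relation with no remainder. For $r\le k_0$, differentiating it shows that $F(k;\mu_0)$ equals the chosen core at every $0<k<k_0$. No extra term sits at $k=0$. Derivatives of a delta function are excluded because $\tilde F$ grows more slowly than $b$, and a delta function is excluded by Eq. (11) as $r\to0$.

The construction is linear in $G$. If two choices of $G$ differ only below $Q_0$, their difference is regular with the weight $\min\{1,(\mu_0/r)^\sigma\}$. By Eq. (15) and Appendix A, the effect of the core at $k\approx Q$ is then suppressed by a power of $Q$.

Some restriction on $\tilde K$ at large $b$ is necessary. Suppose that $\tilde K\le-\text{const}\times b$ there and that the input is polynomially bounded. The integral $\mathcal C[\tilde F(\cdot\,;Q)](Q)$ then converges for slightly complex $Q$, so it is real analytic for $Q>\mu_0$. A general regular $G$ could not be matched.

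## IV. The large transverse momentum asymptote

So far we have imposed no tail. We now show that the correct one is already present.

Let $\tilde F^{[N]}(b;\mu)$ and $\tilde K^{[N]}(b;\mu)$ be the usual small-$b$ expansions through order $\alpha_s^N(\mu)$. They are polynomials in $\ln(\mu b)$. We include all evolution kernels through at least this order.

Let $\mathcal N(\mu)$ measure the size of the collinear input. We assume that each convolution of collinear functions appearing in $\tilde F^{[N]}$, or in its $\mu$ derivatives, is $O(\mathcal N)$, and that $\mathcal N$ varies more slowly than any power of $\mu$. For a fixed Mellin moment of twist-two functions, the norm of the flavor vector has these properties by Gronwall's inequality. At fixed $x$ they are an assumption, the usual one behind counting orders in $\alpha_s$.

The order-$N$ cutoff function is $\mathcal C[\tilde F^{[N]}(\cdot\,;Q)](Q)$. With $b_0=2e^{-\gamma_E}$, it follows by differentiating the known formula [7,8]

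$$
\mathcal C\big[(\mu b/b_0)^y\big](r)=\Big(\frac\mu r\Big)^y\frac{e^{\gamma_Ey}\,\Gamma(\nu+y/2)}{\Gamma(\nu)\,\Gamma(1-y/2)}\tag{21}
$$

at $y=0$. Define the weights

$$
w_j(r)=\alpha_s^j(\mu_r)\,\mathcal N(\mu_r)\,[1+\ln(\mu_r/r)]^P,
$$

where the power $P$ may increase finitely many times below. For $r\ge Q_0$ they reduce to $\alpha_s^j\mathcal N$.

The input is correct through order $N$ if, together with all logarithmic derivatives,

$$
\tilde K-\tilde K^{[N]}=O\big(\alpha_s^{N+1}(\mu)\,[1+|\ln\mu b|]^P\big),\tag{22}
$$

$$
G(r)-\mathcal C[\tilde F^{[N]}(\cdot\,;\mu_r)](r)=O\big(w_{N+1}(r)\big).\tag{23}
$$

At fixed $\mu_0$, these conditions constrain only $b\to0$ and $r\to\infty$, so the core remains free.

**Result 2.** *Let $G$ be $w_0$-regular, and let Eqs. (22) and (23) hold. Then the function in Result 1 satisfies*

$$
\tilde F(b;\mu_r)-\tilde F^{[N]}(b;\mu_r)\prec w_{N+1}(r).\tag{24}
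$$

*Let $F^{\rm ASY}$ be Eq. (2) evaluated with $\tilde F^{[N]}$ and $\tilde D^{[N]}$ and expanded through order $\alpha_s^N$. If both TMD functions are constructed as above, then for all $Q\ge Q_0$ and $q>0$,*

$$
\big|F^{\rm TMD}-F^{\rm ASY}\big|\le C\,\alpha_s^{N+1}(Q)\,\mathcal N_F(Q)\,\mathcal N_D(Q)\,\frac{\langle q/Q\rangle^{2p}}{q^{2+\varrho}}.\tag{25}
$$

To prove this, let $\hat U(b;\mu_1,\mu_2)=Z(\mu_1)U(b;\mu_1,\mu_2)/Z(\mu_2)$ be the full evolution factor. Introduce the comparison function

$$
\tilde R(b;\mu)=\hat U(b;\mu,\mu_{1/b})\,\tilde F^{[N]}(b;\mu_{1/b}).
$$

The fixed order expansion solves Eq. (4) through order $N$. By Eq. (22), the residual $\mathcal E=(\mu\partial_\mu-\tilde K-\gamma)\tilde F^{[N]}$ is therefore $O(\alpha_s^{N+1}\mathcal N[1+|\ln\mu b|]^P)$. Integrating Eq. (4) gives

$$
\tilde F^{[N]}(b;\mu_r)-\tilde R(b;\mu_r)=\int_{\mu_{1/b}}^{\mu_r}\frac{d\mu}\mu\,\hat U(b;\mu_r,\mu)\,\mathcal E(b;\mu)\prec w_{N+1}(r),\tag{26}
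$$

$$
\hat U(b;\mu_r,\mu_{1/b})-1=\int_{\mu_{1/b}}^{\mu_r}\frac{d\mu}\mu\,\hat U(b;\mu_r,\mu)\,[\tilde K+\gamma]\prec\alpha_s(\mu_r).\tag{27}
$$

Both estimates use $|U|\le C\langle rb\rangle^c$, which is Eq. (B4). Whenever the integration range is nonempty, $|\ln\mu b|\le C+|\ln rb|$ on it. All logarithms, and the variation of $\alpha_s$, $Z$ and $\mathcal N$, are then absorbed by the margin $p-c$.

Since $\tilde F$ and $\tilde R$ both solve Eq. (4), their difference is $\hat U(b;\mu,\mu_{1/b})\Delta(b)$, where

$$
\Delta(b)=\tilde F(b;\mu_{1/b})-\tilde F^{[N]}(b;\mu_{1/b}).
$$

Equation (15) gives the initial estimate $\Delta=O_*(w_0)$. The integral relation, Eq. (11), can be written as

$$
\mathcal C[\Delta](r)=\big\{G(r)-\mathcal C[\tilde R(\cdot\,;\mu_r)](r)\big\}-\mathcal C[(\hat U-1)\Delta](r).\tag{28}
$$

The term in braces is $O_*(w_{N+1})$, by Eqs. (23) and (26) and Appendix A.

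Suppose that $\Delta=O_*(w_j)$ for some $j\le N$. By Eq. (27), the last term of Eq. (28) is $O_*(w_{j+1})$. Hence $\mathcal C[\Delta]=O_*(w_{j+1})$. The inversion in Eq. (3) preserves such bounds, so $\Delta=O_*(w_{j+1})$.

After $N+1$ steps we reach $\Delta=O_*(w_{N+1})$. Combined with Eq. (26), this is Eq. (24).

Finally, Eq. (24) bounds the difference between the integrands of $F^{\rm TMD}$ and $F^{\rm ASY}$, with all logarithmic derivatives, by a factor $C\alpha_s^{N+1}\mathcal N_F\mathcal N_D\langle Qb\rangle^{2p}$. Since $2p<2$ and $\langle Qb\rangle\le\langle q/Q\rangle\langle qb\rangle$, Appendix A gives Eq. (25). ∎

The constants depend only on those in the hypotheses, on the ratios $k_0/\mu_0$ and $Q_0/\mu_0$, and on an upper bound for $\alpha_s(\mu_0)$. If the hypotheses hold uniformly in $\mu_0$, then Eq. (25) covers two limits at once. One is the limit $q\approx Q=Q_0\to\infty$ studied in Ref. [5]. The other is evolution to $Q\gg Q_0$ from fixed input.

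## V. Example input scale treatment

We now give a kernel and a core that satisfy the hypotheses at any order, uniformly in $\mu_0$. Below, $m<\mu_0$ is a fixed hadronic mass. It may differ between the kernel and the core.

### A. The Collins-Soper kernel

We superpose massive gluon kernels, in the spirit of the dispersive approach [19]:

$$
\tilde K(b;\mu)=\int dA(M)\,K_0(Mb)-\int_0^\mu\frac{dM}MA-\int_\mu^\infty\frac{dM}M(A-\gamma_K).\tag{29}
$$

Here $A$ has bounded variation and vanishes for $M<m$ and as $M\to\infty$. This kernel obeys Eq. (4) exactly.

Let $k_N=\tilde K^{[N]}(b_0/M;M)$ and $\partial=d/d\ln M$. For $M\ge\mu_0$, take $A$ to be the expansion through $\alpha_s^{N+1}(M)$ of

$$
\Omega(\partial)^{-1}\,[\gamma_K+\partial k_N],\qquad \Omega(y)=e^{\gamma_Ey}\,\Gamma(1+y/2)^2.\tag{30}
$$

Since $\Omega=1+O(y^2)$ and $k_N=O(\alpha_s^2)$, we have $A-\gamma_K=O(\alpha_s^3)$. For $m<M<\mu_0$, use the same function expanded in $\alpha_s(\mu_0)$ through order $N$.

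To verify Eq. (22), integrate by parts. The first two terms of Eq. (29) become

$$
\int_0^\infty\frac{dM}MA(M)\,[MbK_1(Mb)-\theta(\mu-M)].
$$

The bracket is bounded, and it decays exponentially in $\ln M$ outside the interval between $\mu$ and $1/b$. For every $M$, the function $A(M)$ differs from its order-$N$ expansion in $\alpha_s(\mu)$ by $O(\alpha_s^{N+1}(\mu)[1+|\ln(M/\mu)|]^P)$. For $M<m$ this holds because $\alpha_s(\mu)[1+\ln(\mu/M)]$ is bounded below.

Thus $\tilde K$ equals a polynomial in $\ln\mu b$ up to the error allowed in Eq. (22). By Eq. (4), it suffices to identify that polynomial at $\mu=b_0/b$. There the bracket maps $(M/\mu)^y$ to $[\Omega(y)-1]/y$. Equation (29) therefore expands to

$$
-\int_\mu^\infty\frac{dM}M\,[\Omega(\partial)A-\gamma_K]=k_N+O(\alpha_s^{N+1}),
$$

as required.

For Eq. (6) we need

$$
\big|\operatorname{Re}K_0(u)-\ln_+(1/|u|)\big|\le0.82\qquad(\operatorname{Re}u\ge0).\tag{31}
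$$

For $|u|\le1$, write the series for $K_0$ as

$$
K_0(u)+\ln u=\ln b_0-\ln(u/b_0)\,[I_0(u)-1]+\sum_{j\ge1}\frac{H_j\,(u/2)^{2j}}{j!^2},
$$

with $H_j$ the harmonic numbers. The three terms are bounded by $0.116$, $0.420$ and $0.275$. For $|u|\ge1$, use the maximum principle, $K_0(iy)=-\frac\pi2[Y_0(y)+iJ_0(y)]$, and $|Y_0(y)|\le0.521$ for $y\ge1$.

It follows that $a$, $c$ and $\bar A$ may all be taken to be $O(\alpha_s(\mu_0))$. For small $\alpha_s(\mu_0)$, the function $A$ is nonnegative and $h$ approaches $4C_F/\beta_0\le16/23$. At every order, therefore, $\eta<1$ once $\alpha_s(\mu_0)$ is small enough.

At $N=1$ we can be quantitative. Take $\gamma_K=2C_F\alpha_s/\pi$, with one- or two-loop running, and let $\gamma_0=\gamma_K(\mu_0)$. Then

$$
\tilde K(b;\mu_0)=\gamma_0\Big[K_0(mb)+\ln\frac m{\mu_0}\Big]+\int_{\mu_0}^\infty d\gamma_K(M)\,K_0(Mb).\tag{32}
$$

The first term is the input kernel of Ref. [5]. The second supplies the running of the coupling at small $b$.

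The total variation of $A$ is $2\gamma_0$, and $-0.403\le J_0\le1$. Hence we may take

$$
c=1.64\,\gamma_0,\qquad a=1.403\,\gamma_0,\qquad \bar A=\gamma_0,\qquad h=0.70.
$$

For $\alpha_s(\mu_0)\le0.30$, which corresponds to $\mu_0\gtrsim2$ GeV, this gives $c<0.42$, $a<0.358$ and $\epsilon<0.094$. Convexity gives $S(y)\le(2-y)^{-2}+(4-y)^{-2}+[2(5-y)]^{-1}$. Equation (7) then yields

$$
\eta<0.358\,(1.541+0.174+0.791)<0.9.\tag{33}
$$

This bound is independent of $m$, of the rank, and of the core.

### B. The core

Let $\mathcal C_0(r)=\mathcal C[\tilde F^{[N]}(\cdot\,;\mu_0)](r)$, which is a polynomial in $\ln(\mu_0/r)$. Let $\Phi(r)$ be the cutoff moment of a model, normalized to $\Phi(\infty)=1$. We require $1-\Phi$ to be analytic and $O(\min\{1,m^2/r^2\})$ in a strip in $\ell$. The Gaussian and spectator models of Ref. [5] qualify.

With a Gevrey cutoff $\chi$ equal to one for $r\le k_0$ and zero for $r\ge Q_0$, define

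$$
\begin{aligned}
G_{\rm core}(r)&=\mathcal C_0\big((r^{2\nu}+m^{2\nu})^{1/2\nu}\big)-\mathcal C_0(m)\,[1-\Phi(r)],\\
G(r)&=\mathcal C[\tilde F^{[N]}(\cdot\,;\mu_r)](r)+\chi(r)\,[G_{\rm core}(r)-\mathcal C_0(r)].
\end{aligned}\tag{34}
$$

This has the form of Eq. (10). It is $w_0$-regular when the collinear input is analytic and $O(\mathcal N)$ in a neighborhood of fixed width in $\ln\mu$, as its Mellin moments are.

The last bracket in Eq. (34), with its logarithmic derivatives, is bounded by $C\mathcal N\min(1,m/r)\,[1+|\ell|]^{2N}$. In addition,

$$
\frac1{\alpha_s(\mu_0)}\le C\,[1+\ln_+(r/m)]\,[1+|\ell|].
$$

Together these bounds prove Eq. (23), uniformly in $\mu_0$.

For $N=\nu=1$, write $\mathcal C_0(r)=f^c-\mathcal A\ln(\mu_0/r)-\mathcal B\ln^2(\mu_0/r)$. Differentiating Eq. (34) gives, for $k<k_0$,

$$
f(x,k;\mu_0)=\frac{1}{2\pi}\,\frac{\mathcal A+\mathcal B\ln[\mu_0^2/(k^2+m^2)]}{k^2+m^2}+\mathcal C_0(m)\,f_{\rm model}(k).\tag{35}
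$$

This is the parametrization of Ref. [5], including its normalization constant, with a common tail mass and with $\mu_0$ as the input scale. Equation (34) extends it to any order and rank. Equation (12) then continues it to all $k$ and $Q$ with an exact integral relation.

## VI. Conclusion

We have shown that a nonperturbative core, a cutoff collinear function at all scales, and a CS kernel in the class of Eq. (6) with $\eta<1$ can be prescribed independently. Equations (12)–(14) combine them into one exactly evolving TMD function. Its tail, and the large transverse momentum behavior of the SIDIS TMD term, are then correct to the order of the input at every $Q$. The same proofs cover each spin dependent function to whatever order its small-$b$ expansion is known.

An exact Eq. (1) does not mean that QCD has no power corrections. They can be included in $f^c$, where they become explicit input instead of a by-product of the parametrization.

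Several questions remain open. We have not treated heavy quark thresholds, gluon TMDs, positivity or the $Y$-term. Kernels that grow linearly or quadratically at large $b$, which are common in fits, lie outside Result 1. We have not proved that Eq. (11) has no solutions beyond the form of Eq. (12). The constant in Eq. (25) has not been evaluated, and our bound $Q^{-\sigma}$ on the core dependence is weaker than the expected $Q^{-2}$. The size of these errors at moderate $Q$ must be settled by a numerical implementation, which we have not attempted.

## Appendix A: Bessel integrals

For an integer $j\ge0$ and $\vartheta+j\ge2$, define

$$
\mathcal I[X](q)=\lim_{\delta\to0^+}\int_0^\infty\frac{db}b\,(qb)^\vartheta J_j(qb)\,X(b)\,e^{-\delta b}.
$$

This covers Eq. (2) and both transforms in Eq. (3). Suppose that $|(b\partial_b)^nX|\le B\langle qb\rangle^{p'}$ for all $n\le n_0$, where $p'<2$ and $n_0>\vartheta+2$. Then

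$$
|\mathcal I[X](q)|\le CB.\tag{A1}
$$

To see this, use a smooth partition of unity in $\ln qb$. A piece at $qb\approx u\le1$ is bounded by $CBu^{2-p'}$. For $u\ge1$, write $J_j$ as a sum of $e^{\pm iqb}$ times amplitudes with bounded logarithmic derivatives. Then $n_0$ integrations by parts bound the piece by $CBu^{\vartheta+p'-n_0}$. Both geometric sums converge, uniformly in $\delta$.

Since $q\partial_q\mathcal I[X]=-\mathcal I[b\partial_bX]$, the same bound holds for derivatives. Thus both transforms in Eq. (3) preserve $O_*(w)$, and $X\prec w$ implies $\mathcal C[X]=O_*(w)$.

The two transforms are mutual inverses on smooth functions of compact support, by Hankel's theorem. For $X=O_*(w)$, the partial sums of the partition converge in the above norms with a slightly larger exponent. The inversion therefore extends to such $X$ by continuity.

## Appendix B: Regularity estimates

**Derivatives of $U$.** By Eq. (6), $\operatorname{Re}\tilde K$ varies by a bounded amount on discs of fixed radius in $\ln b$. The Borel-Carathéodory inequality then gives, for $|\arg b|\le\pi/4$,

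$$
|(b\partial_b)^n\tilde K|\le C^nn!\quad(n\ge1),\qquad |\tilde K|\le C\,[1+|\ln(\mu|b|)|].
$$

Write

$$
\ln U(b;\mu_r,\mu_\kappa)=\int_\kappa^r\frac{dr'}{r'}\,\frac{d\ln\mu_{r'}}{d\ln r'}\,\tilde K(b;\mu_{r'}).
$$

The integrand vanishes unless $r'>k_0$, and there $\mu_{r'}/r'$ is bounded above and below. Put $L=1+|t|+|\ln(r_>|b|)|$. The integrand and its $n$th logarithmic derivatives are then bounded by $C^{n+1}n!^sL$.

Every $n$th logarithmic derivative of $\ln U$ is therefore bounded by $C^{n+1}n!^sL^2$. The dilation $\mathcal D=r\partial_r+\kappa\partial_\kappa-b\partial_b$ preserves the length of the integration range, so for $\mathcal D^n$ one factor of $L$ can be replaced by $|t|$. Faà di Bruno's formula now gives, for $n\ge0$,

$$
|\partial^nU|\le|U|\,(CL^2)^nn!^s,\qquad |\mathcal D^n(U-1)|\le\max(1,|U|)\,|t|\,(CL^2)^{n+1}n!^s.\tag{B1}
$$

**Derivatives of $V$.** On the ray $b=ue^{i\pi/4}/r_>$, the small and large argument forms of the Bessel functions give

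$$
|H_\nu^{(1)}(r_>b)J_\nu(r_<b)|\le C\rho^\nu\,\frac{e^{-(1-\rho)u/2}}{1+u}.
$$

At fixed $t$ and $u$, the derivative $\partial_\ell$ acts only on $U$, as $\mathcal D$. Equations (16), (17) and (B1) imply

$$
|\partial_\ell^nV|\le C^{n+1}n!^s\,|t|\,e^{-(2-c-h)|t|}\int_0^\infty du\,\frac{u\max(1,u^{-h})}{1+u}\,e^{-(1/2-\epsilon)(1-\rho)u}L^{2n+2}.
$$

The case $n=0$ is the majorant used in Sec. III C. Since $\epsilon<1/2$ and $L^{2n+2}\le C^{n+1}n!^2e^{\sigma L}$, we find

$$
|\partial_\ell^nV|\le C^{n+1}n!^{s+2}\,\frac{|t|\,e^{-(2-c-h-\sigma)|t|}}{(1-\rho)^{1+\sigma}}.\tag{B2}
$$

For small $\sigma$ this is integrable against $e^{2\sigma|t|}$, which proves the bound on $\|V^{(n)}\|$.

**Convergence of Eq. (12).** Let $g$ be $\hat w$-regular, and let $g_j$ be supported near $\kappa_j=\mu_0e^j$. Put $u_j=\kappa_jb$ and

$$
\phi_j(b)=\int\frac{d\kappa}\kappa\,\Psi(\kappa b)\,g_j(\kappa)\,U(b;\mu_{1/b},\mu_\kappa).
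$$

For $u_j\le1$, the function $\Psi$ and its logarithmic derivatives are $O(u_j^2)$. Equation (16) gives $|U|\le Cu_j^{-c-h}$, and derivatives of $U$ cost only powers of $L$.

For $u_j\ge1$, we have $|U|\le e^{CL^2}$ with $L\le C(1+\ln u_j)$. Write $\Psi$ as a sum of $e^{\pm i\kappa b}$ times analytic amplitudes, and integrate by parts $n$ times in $\kappa$. By Eqs. (8) and (B1), any fixed derivative of $\phi_j$ is bounded by

$$
\hat w(\kappa_j)\,u_j^C\,e^{CL^2}\,(CL^2n^s/u_j)^n.
$$

Choose $n\approx u_j^{1/2s}$. For large $u_j$ the last factor is below $e^{-n}$, which overcomes $u_j^Ce^{CL^2}$ and any further power of $u_j$. In both cases, therefore,

$$
|(b\partial_b)^n\phi_j|\le C_n\,\hat w(\kappa_j)\,\langle u_j\rangle^{-(2-c-h-\sigma)}.\tag{B3}
$$

Summing over $j$ gives $\sum_j\phi_j=O_*(\hat w)$, which is the first part of Eq. (15).

Finally, for real $b$ and any $\mu$ between $\mu_r$ and $\mu_{1/b}$,

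$$
|U(b;\mu_r,\mu)|\le C\langle rb\rangle^c.\tag{B4}
$$

If $\mu_{1/b}\le\mu_r$, every scale in the exponent is at least $1/b$, so $\tilde K\le c$. Otherwise $1/b>k_0$, so $\mu_{1/b}b$ is bounded. Then $-\tilde K\le c+\bar A\ln_+(\mu b)$, and the last term integrates to at most a constant.

Multiplying $\sum_j\phi_j$ by $Z(\mu_r)U(b;\mu_r,\mu_{1/b})$ gives the second part of Eq. (15). By Eqs. (B3) and (B4), the partial sums converge in the norms of Appendix A, with exponent $p$. The sum over $j$ therefore commutes with $\mathcal C$.
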